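# A short proof of Faure's oscillator model for the geodesic flow on a hyperbolic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faure proved that, in a suitable Hilbert space, the geodesic flow of a closed hyperbolic surface is the tensor product of a damped harmonic oscillator and a transverse part containing the shifted wave group. We give a short proof using cyclic vectors and two ordinary differential equations. One computation covers the principal series, the complementary series and the Jordan blocks at the eigenvalue $1/4$.

## 1. Introduction

Let $\mathcal N=\Gamma\backslash\mathbb H^2$ be a closed hyperbolic surface with positive Laplacian $\Delta$. Let $X$ be the geodesic vector field on $M=S^*\mathcal N=\Gamma\backslash \mathrm{PSL}_2(\mathbb R)$. Volumes are normalized to $1$, inner products are antilinear in the first variable, and $\mathbb N=\{0,1,\dots\}$.

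Let $\mathcal P\subset C^\infty(M)$ be the algebraic sum of the joint eigenspaces of the Casimir operator and the fibre rotations (see §2), and put $\mathcal D_\tau=e^{\tau X}\mathcal P$. For $q\ge1$, let $H_q$ be the space of holomorphic $q$-differentials and $H_{-q}$ its conjugate. With $L^2_0(\mathcal N)$ the functions of mean zero, set
$$
\mathcal B=\big(L^2_0(\mathcal N)\otimes\mathbb C^2\big)\oplus\bigoplus_{q\ge1}(H_q\oplus H_{-q}),
\qquad
\mathcal K=\big(\ell^2(\mathbb N)\otimes\mathcal B\big)\oplus\mathbb C\mathbf 1 .
$$
Write $E_\mu=\ker(\Delta-\mu)$ and $\lambda=\sqrt{\mu-1/4}$, with $\lambda=i\sqrt{1/4-\mu}$ if $\mu<1/4$. Define $X_{\mathcal B}$ on $\mathcal B$ to be
$$
\begin{pmatrix}i\lambda&0\\0&-i\lambda\end{pmatrix}\text{ on }E_\mu\otimes\mathbb C^2\ \ (\mu\ne\tfrac14),\qquad
\begin{pmatrix}0&1\\0&0\end{pmatrix}\text{ on }E_{1/4}\otimes\mathbb C^2,\qquad
\tfrac12-q\ \text{ on }H_{\pm q}.
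$$
Let $Ae_n=ne_n$ on $\ell^2(\mathbb N)$, and let $Z$ be the generator of the bounded semigroup
$$
e^{tZ}=\big(e^{-t(A+1/2)}\otimes e^{tX_{\mathcal B}}\big)\oplus\mathrm{Id}_{\mathbb C\mathbf 1},\qquad t\ge0 .
$$

**Theorem 1** (Faure [F, Theorem 1.1]). *For every $\tau>0$, the space $\mathcal D_\tau$ is dense in $L^2(M)$ and has a Hilbert completion $\mathcal H_\tau$ with a unitary map $\mathbb T:\mathcal H_\tau\to\mathcal K$ such that*
$$\mathbb T e^{tX}\mathbb T^{-1}=e^{tZ}\qquad(t\ge0).$$
*In $\mathcal H_\tau$ the operator $X$ has discrete spectrum. Off the threshold summand $\ell^2(\mathbb N)\otimes E_{1/4}\otimes\mathbb C^2$ it is normal, with eigenvalues*
$$
0,\qquad -n-\tfrac12\pm i\sqrt{\mu-\tfrac14},\qquad -n-q,
$$
*where $n\in\mathbb N$, $\mu\in\operatorname{Spec}\Delta\setminus\{0,\frac14\}$ and $q\ge1$. Each pair $(n,q)$ contributes multiplicity $2\dim H_q$. On the threshold summand, $X$ is an orthogonal sum of Jordan blocks of size two with eigenvalues $-n-\frac12$.*

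### Previous work

These eigenvalues are the Pollicott–Ruelle resonances. They were described by Dyatlov–Faure–Guillarmou [DFG] and Guillarmou–Hilgert–Weich [GHW], and are closely related to the invariant distributions of Flaminio–Forni [FF]. Anantharaman–Zelditch [AZ] constructed a different intertwiner between classical and quantum dynamics.

The only proof of Theorem 1 that I know is in [F, §§3–6]. For the spherical representations it uses a complex metaplectic conjugation, two projective charts, regularized Mellin and beta integrals, and Darboux and Stirling estimates. The threshold requires a renormalized limit with uniform bounds. The discrete series requires a separate construction in Bergman spaces.

### What is new

The contribution here is the proof. It uses none of the tools just listed, no result of [F], and neither models nor the classification of irreducible representations. It gives the following more precise statement. Since $\mathcal D_\tau$ is not invariant under the flow, we work with
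$$\mathcal D_\pm=\sum_{\tau>0}\mathcal D_{\pm\tau}\qquad\text{(algebraic sums)}.$$

**Theorem 2.** *There are injective linear maps $T_\pm:\mathcal D_\pm\to\mathcal K$ with the following properties.*

* **(a)** *On $\mathcal D_+$ we have $T_+e^{tX}=e^{tZ}T_+$ for $t\ge0$, and $T_+X=ZT_+$.*
* **(b)** *For every $\tau>0$, the spaces $T_\pm\mathcal D_{\pm\tau}$ are dense in $\mathcal K$, and $T_+\mathcal D_\tau$ is a core for $Z$.*
* **(c)** *$\langle u',u\rangle_{L^2(M)}=\langle T_-u',T_+u\rangle_{\mathcal K}$ for all $u'\in\mathcal D_-$ and $u\in\mathcal D_+$.*

Part (c) says that the model computes the actual $L^2$ correlations of the flow. This duality is stated for $\mu>1/4$ in [F, §4.6]. Here it holds on all components.

Theorems 1 and 2 are proved in §§2–5. The supplement in §6 recovers the formulas of [F, Theorem 6.1] for the horocyclic vector fields and extends them to the threshold.

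The idea is that $\mathcal D_+$ is spanned by $\mathbf 1$ and by vectors $F(X)v$, where $F$ is an exponential polynomial and $v$ runs through an explicit list of generators. The map $T_+$ evaluates $F$ at the resonances.

Several ingredients are classical. Differential equations for correlations go back to Bargmann [Ba], and Ratner [R] used them to study mixing. The series in §4 is the Frobenius–Harish-Chandra expansion [HC], here with a matrix exponent. The operators $N_\pm$ are used as in Guillemin–Kazhdan [GK]. The propagated domains come from [F], as does the idea of proving density by isolating the slowest exponential.

## 2. Generators

We use the following standard facts; see [Bu, Ch. 2] and [GHW, §2].

The field $X$ and the horocyclic fields $U,S$ are skew-symmetric on $C^\infty(M)$ and satisfy $[X,U]=-U$, $[X,S]=S$, $[S,U]=2X$. The Casimir operator $\Omega=-X^2-\frac12(US+SU)$ is symmetric and commutes with these fields and their flows. We have
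$$
US=-(X^2+X+\Omega),\qquad SU=-(X^2-X+\Omega),\tag{1}
$$
$$
e^{tX}U=e^{-t}Ue^{tX},\qquad e^{tX}S=e^{t}Se^{tX}.\tag{2}
$$

The rotation generator $\Theta=i(U-S)$ has eigenvalues $l\in2\mathbb Z$, called weights. In each weight, $\Omega$ is an elliptic operator on a line bundle over $\mathcal N$, and in weight $0$ it is $\Delta$. So the joint eigenspaces $P_{\mu,l}=\{u:\Omega u=\mu u,\ \Theta u=lu\}$ are finite-dimensional spaces of smooth functions, and their algebraic sum $\mathcal P$ is dense in $L^2(M)$.

The operators $N_\pm=X\pm\frac i2(U+S)$ map $P_{\mu,l}$ to $P_{\mu,l\pm2}$, and $N_+^*=-N_-$. For $q\ge1$, the kernel of $N_\mp$ in weight $\pm2q$ is identified with $H_{\pm q}$. It is finite-dimensional and nonzero, and $\Omega=q(1-q)$ on it.

Choose an orthonormal basis $\{\varphi\}$ of $L_0^2(\mathcal N)$ made of eigenfunctions of $\Delta$, and an orthonormal basis $\{h\}$ of each $H_{\pm q}$. We call the functions
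$$\varphi,\qquad U\varphi,\qquad h$$
the **generators**. They are eigenfunctions of $\Omega$ with mean zero. For $h\in H_{\varepsilon q}$, $\varepsilon=\pm1$, the equations $\Theta\varphi=0$, $\Theta h=2\varepsilon qh$ and $N_{-\varepsilon}h=0$ read
$$
U\varphi=S\varphi,\qquad Uh=-i\varepsilon(q+X)h,\qquad Sh=i\varepsilon(q-X)h.\tag{3}
$$

**Lemma 3.** *$\mathcal P$ is spanned by $\mathbf 1$ and the vectors $X^kv$, where $k\in\mathbb N$ and $v$ is a generator.*

*Proof.* This span $Q\subset\mathcal P$ is $X$-invariant and contains every $P_{\mu,0}$. We show that $P_{\mu,l}\subset Q$ by induction on $l\ge2$. Negative weights are symmetric.

The orthogonal complement of $N_+P_{\mu,l-2}$ in $P_{\mu,l}$ is killed by $N_-$, so it lies in $H_{l/2}\subset Q$. Now let $u\in P_{\mu,l-2}$. If $l=2$, then $N_+u=Xu+iUu\in Q$. If $l\ge4$, then $N_+u=2Xu-N_-u\in Q$ by induction. ∎

## 3. The blocks of the model

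To each generator $v$ we attach a subspace $V\subset\mathcal B$, a vector $\xi\in V$ and a set $I\subset\mathbb N$:

| $v$ | $V$ | $\xi$ | $I$ |
|---|---|---|---|
| $\varphi$ | $\mathbb C\varphi\otimes\mathbb C^2$ | $\varphi\otimes(1,1)$ | even $n$ |
| $U\varphi$ | $\mathbb C\varphi\otimes\mathbb C^2$ | $\varphi\otimes(1,1)$ | odd $n$ |
| $h$ | $\mathbb Ch$ | $h$ | all $n$ |

Let $B=X_{\mathcal B}|_V$ and $Z_n=B-n-\frac12$. We usually omit the dependence on $v$. Then
$$
\mathcal K=\mathbb C\mathbf 1\oplus\bigoplus_v\ell^2(I_v;V_v),\qquad Z\mathbf 1=0,\qquad (Zy)_n=Z_ny_n\ \text{ on }\ell^2(I_v;V_v).\tag{4}
$$
If $\Omega v=\mu v$, then in every case:

* $B^2=\frac14-\mu$;
* the real parts of the eigenvalues of $B$ are less than $\frac12$ and differ by less than $1$;
* $\xi$ is *cyclic* for $B$, meaning that the vectors $B^k\xi$ span $V$.

Call a sequence $(a_n)$ **tame** if each $a_n$ is an invertible polynomial in $B$ and the norms $\|a_n^{\pm1}\|$ grow at most polynomially. Each $a_n\xi$ is then cyclic for $B$.

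**Lemma 4.** *Let $\tau>0$, and let $(w_n)_{n\in I}$ be a polynomially bounded sequence of cyclic vectors for $B$.*

1. *If $(y_n)_{n\in I}$ is polynomially bounded and $f(t)=\sum_{n\in I}\langle y_n,e^{tZ_n}w_n\rangle$ vanishes to infinite order at $\tau$, then $y=0$.*
2. *The sequences $(Z_n^ke^{\tau Z_n}w_n)_{n\in I}$, $k\in\mathbb N$, span a dense subspace of $\ell^2(I;V)$.*

*The same holds with $B^*,Z_n^*$ in place of $B,Z_n$.*

*Proof.* The function $f$ is holomorphic for $\operatorname{Re}t>0$, so it vanishes identically. Suppose that $n$ is the first index with $y_n\neq0$. Choose polynomials $p_j$ such that the vectors $p_j(Z_n)w_n$ form an orthonormal basis of $V$. In the series $p_j(\partial_t)f=0$, the $n$-th term is minus the sum of the later ones. Multiplying by $e^{(n+1/2)t}$ gives
$$
\langle e^{tB^*}y_n,\ p_j(Z_n)w_n\rangle=O\big(e^{-t}\|e^{tB}\|\big)\qquad(t\to+\infty).
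$$
Hence
$$\|y_n\|\le\|e^{-tB}\|\,\|e^{tB^*}y_n\|=O\big(e^{-t}\|e^{tB}\|\,\|e^{-tB}\|\big).$$
The right side tends to $0$, because the real parts of the eigenvalues of $B$ differ by less than $1$. This contradiction proves part 1.

Part 2 follows by applying part 1 to a vector $y$ orthogonal to the given sequences. The proof for $B^*$ is identical. ∎

## 4. Correlations of the generators

**Lemma 5.** *For distinct generators $v',v$ we have $\langle v',e^{tX}v\rangle=0$ for $t>0$. For each generator $v$ there are a tame sequence $(c_n)$ and a vector $\eta\in V$, cyclic for $B^*$, such that*
$$
\langle v,e^{tX}v\rangle=\sum_{n\in I}\langle\eta,\ c_ne^{tZ_n}\xi\rangle\qquad(t>0).\tag{5}
$$

*Proof.* Write $C(u',u)=\langle u',e^{tX}u\rangle$ and $D=d/dt$. By skew-symmetry and (2),
$$
\begin{gathered}
C(u',Xu)=DC(u',u)=-C(Xu',u),\\
C(u',Su)=-e^{t}C(Su',u),\qquad C(u',Uu)=-e^{-t}C(Uu',u).
\end{gathered}\tag{6}
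$$
Different eigenspaces of $\Omega$ are orthogonal and invariant under the flow. So we need only consider generators with the same Casimir eigenvalue $\mu$.

**Case $\mu=q(1-q)\le0$.** Let $h\in H_{\varepsilon q}$ and $h'\in H_{\varepsilon'q}$ be generators, and put $f=C(h',h)$ and $\sigma=\varepsilon\varepsilon'$. By (3), the rule for $S$ in (6) becomes $(q-D)f=\sigma e^t(q+D)f$. Hence, for some constant $\kappa$,
$$f(t)=\kappa\, e^{-qt}(1+\sigma e^{-t})^{-2q}\qquad(t>0).$$
Let $t\downarrow0$. If $\sigma=-1$, boundedness of $f$ forces $\kappa=0$. If $\sigma=1$, then $\kappa=4^q\langle h',h\rangle$. So $f=0$ unless $h'=h$. In that case, since $Z_n=-n-q$, the binomial series gives (5) with $\eta=4^qh$ and the tame sequence $c_n=\binom{-2q}{n}$.

**Case $\mu>0$.** Let $\varphi,\varphi'\in E_\mu$ be generators, possibly equal. Put $\psi=U\varphi=S\varphi$ and $\psi'=U\varphi'=S\varphi'$. By (6), $C(\varphi',\psi)$ equals both $-e^{t}C(\psi',\varphi)$ and $-e^{-t}C(\psi',\varphi)$. So these mixed correlations vanish.

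Let $f=C(\varphi',\varphi)$ and $g=C(\psi',\psi)$. Writing $g$ as $C(U\varphi',S\varphi)$ and as $C(S\varphi',U\varphi)$, we obtain from (6) and (1)
$$
e^{t}(D^2+D+\mu)f=g=e^{-t}(D^2-D+\mu)f.\tag{7}
$$
In particular $f'(0)=0$, and
$$
f''+\coth t\,f'+\mu f=0\qquad(t>0).\tag{8}
$$
The energy $|f'|^2+\mu|f|^2$ has derivative $-2\coth t\,|f'|^2\le0$. If $\varphi'\ne\varphi$, the energy vanishes at $t=0$, so $f=g=0$. From now on $\varphi'=\varphi$, so that $f(0)=1$.

We solve (7) by a series. Put $\gamma_n=n(n-2B)$, which is invertible for $n\ge1$. Since $B^2=\frac14-\mu$,
$$
Z_n^2+Z_n+\mu=\gamma_n,\qquad Z_n^2-Z_n+\mu=\gamma_{n+1}.\tag{9}
$$
Define
$$c_0=1,\qquad c_n=\gamma_nc_{n-1}\ \ (n\text{ odd}),\qquad c_n=\gamma_n^{-1}c_{n-1}\ \ (n\ge2\text{ even}).$$
We have $\gamma_{n+2}^{-1}\gamma_{n+1}=1-2/n+O(n^{-2})$, so $(n+2)c_{n+2}=(1+O(n^{-2}))\,nc_n$ for even $n\ge2$. All the factors are invertible, so
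$$
nc_n\ \text{ tends to an invertible matrix as }n\to\infty\text{ through even values.}\tag{10}
$$
It follows that $(c_n)_{n\in\mathbb N}$ is tame. For $\eta\in V$ and $t>0$, set
$$
f_\eta(t)=\sum_{n\text{ even}}\langle\eta,c_ne^{tZ_n}\xi\rangle,\qquad
g_\eta(t)=\sum_{n\text{ odd}}\langle\eta,c_ne^{tZ_n}\xi\rangle .
$$
The pair $(f_\eta,g_\eta)$ satisfies (7) term by term, by (9), $\gamma_0=0$ and $e^{\pm t}e^{tZ_n}=e^{tZ_{n\mp1}}$. Thus $f_\eta$ solves (8).

The antilinear map $\eta\mapsto f_\eta$ is injective by Lemma 4, applied with $y_n=\eta$ and $w_n=c_n\xi$. Both $V$ and the solution space of (8) have dimension two. Hence $f=f_\eta$ for some $\eta\neq0$, and then $g=g_\eta$ by (7). This proves (5) for both $\varphi$ and $U\varphi$.

Finally, suppose that $\eta$ is not cyclic for $B^*$. Since $\dim V=2$, it is an eigenvector, say $B^*\eta=\bar\beta\eta$. Then $c_n^*\eta=\bar\kappa_n\eta$ for scalars $\kappa_n$, and by (10), $n\kappa_n\to\kappa\ne0$ along even $n$. Therefore
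$$f(t)=\langle\eta,\xi\rangle\,e^{(\beta-1/2)t}\sum_{n\text{ even}}\kappa_ne^{-nt}.$$
As $t\downarrow0$, the sum is asymptotic to $\frac\kappa2\log\frac1t$. So $f$ is either identically zero or unbounded near $0$. Both contradict $f(t)\to1$. ∎

## 5. Proof of the theorems

**Proof of Theorem 2.** Let $\mathcal E$ be the algebra spanned by the linearly independent functions $z^ke^{\tau z}$, with $k\in\mathbb N$ and $\tau>0$. For $F\in\mathcal E$, define $F(X)$ on $C^\infty(M)$ by substituting $X$ for $z$, and let $F(X)^*$ be its formal adjoint. Note that $(X^ke^{\tau X})^*=(-X)^ke^{-\tau X}$.

By Lemma 3, the elements of $\mathcal D_+$ and of $\mathcal D_-$ are the finite sums
$$
u=\alpha\mathbf 1+\sum_vF_v(X)v,\qquad u'=\alpha'\mathbf 1+\sum_vG_v(X)^*v\qquad(F_v,G_v\in\mathcal E).\tag{11}
$$
The subspaces $\mathcal D_{\pm\tau}$ are obtained by taking all $F_v,G_v$ in $e^{\tau z}\mathbb C[z]$.

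For each generator take $c_n$ and $\eta$ from Lemma 5, and fix any tame sequence $(a_n)$. The choice $a_n=1$ suffices until §6. Using (4), attach to the expressions (11) the vectors
$$
\begin{aligned}
T_+u&=\alpha\mathbf 1\oplus\bigoplus_v\big(F_v(Z_n)\,a_n\xi\big)_{n\in I_v},\\
T_-u'&=\alpha'\mathbf 1\oplus\bigoplus_v\big(G_v(Z_n)^*\,(c_na_n^{-1})^*\eta\big)_{n\in I_v}.
\end{aligned}
$$
These sequences decay exponentially in $n$, so both vectors lie in the domain of $Z$. Step 2 shows that they depend only on $u$ and $u'$.

*Step 1: density.* The vectors $a_n\xi$ are cyclic for $B$, and the vectors $(c_na_n^{-1})^*\eta$ are cyclic for $B^*$. Both sequences are polynomially bounded. Fix $\tau>0$ and let the $F_v,G_v$ range over $e^{\tau z}\mathbb C[z]$. By Lemma 4 and (4), the resulting vectors $T_+u$ are dense in $\mathcal K$, and so are the vectors $T_-u'$.

*Step 2: duality.* Differentiating the identities of Lemma 5 and taking linear combinations gives, for $F,G\in\mathcal E$,
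$$
\langle G(X)^*v',F(X)v\rangle=\langle v',(GF)(X)v\rangle
=\delta_{v'v}\sum_{n\in I_v}\langle\eta,\ c_nG(Z_n)F(Z_n)\xi\rangle .
$$
The generators have mean zero, and functions of $B$ commute. Hence $\langle u',u\rangle=\langle T_-u',T_+u\rangle$ for all expressions (11).

If an expression represents $u=0$, then $T_+u$ is orthogonal to a dense set by Step 1, so $T_+u=0$. The same holds for $T_-$. Thus $T_\pm$ are well-defined linear maps, and (c) holds.

*Step 3: injectivity.* Suppose $T_+u=0$. Then $\alpha=0$. Each $F_v(Z_n)$, $n\in I_v$, commutes with $B$ and kills a cyclic vector, so it is zero. If $\beta$ is an eigenvalue of $B$, then $F_v$ therefore vanishes at all the points $z_n=\beta-n-\frac12$, $n\in I_v$.

If $F_v\ne0$, write $F_v=\sum_jp_j(z)e^{\tau_jz}$ with $\tau_1<\tau_2<\cdots$ and $p_1\ne0$. Then
$$0=e^{-\tau_1z_n}F_v(z_n)=p_1(z_n)+o(1)\qquad(n\to\infty),$$
which is impossible for a nonzero polynomial. So every $F_v$ vanishes, and $u=0$. The same argument applies to $T_-$.

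*Step 4: intertwining and core.* Applying $e^{tX}$ or $X$ to $u$ multiplies each $F_v$ by $e^{tz}$ or $z$, and multiplies $\alpha$ by $1$ or $0$. This gives (a).

The sequence $((1-Z_n)a_n)$ is tame, so Step 1 also shows that $(1-Z)T_+\mathcal D_\tau$ is dense. Since $1$ is in the resolvent set of $Z$, the space $T_+\mathcal D_\tau$ is a core. This completes (b). ∎

**Proof of Theorem 1.** The space $\mathcal D_\tau$ is dense in $L^2(M)$ because $\mathcal P$ is dense and $e^{\tau X}$ is unitary.

Let $\mathcal H$ be the completion of $\mathcal D_+$ for the norm $\|T_+u\|_{\mathcal K}$. By (b), $T_+$ extends to a unitary map $\mathbb T:\mathcal H\to\mathcal K$, and each $\mathcal D_\tau$ is dense in $\mathcal H$. So $\mathcal H_\tau:=\mathcal H$ is a completion of $\mathcal D_\tau$, and it is the same space for all $\tau>0$.

By (a), for $t\ge0$ the pull-back operator $e^{tX}$ on $\mathcal D_+$ extends continuously to $\mathcal H$, and $\mathbb Te^{tX}\mathbb T^{-1}=e^{tZ}$. By (a) and (b), the generator $\mathbb T^{-1}Z\mathbb T$ is the closure of the vector field $X$ acting on $\mathcal D_\tau$.

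By (4), $Z$ is the orthogonal sum of $0$ and the matrices $B-n-\frac12$. These are diagonal when $\mu\ne\frac14$, and are Jordan blocks of size two when $\mu=\frac14$. Only finitely many of them have an eigenvalue in any given bounded set. Hence $Z$ has compact resolvent, and the remaining assertions are read off from these matrices. ∎

## 6. Supplement: the horocyclic fields

Let $a^+e_n=\sqrt{n+1}\,e_{n+1}$ and $a^-=(a^+)^*$ be the creation and annihilation operators.

**Proposition 6.** *For a suitable choice of the weights $a_n$, we have $T_+U=\widehat UT_+$ and $T_+S=\widehat ST_+$ on $\mathcal D_+$, where*
$$
\widehat U=a^+(A+1-2X_{\mathcal B})^{1/2},\qquad \widehat S=-(A+1-2X_{\mathcal B})^{1/2}a^-
$$
*on $\ell^2(\mathbb N)\otimes\mathcal B$, and $\widehat U\mathbf 1=\widehat S\mathbf 1=0$. The square roots are principal roots, taken block by block.*

*Proof.* For $n\ge1$ the spectrum of $\gamma_n=n(n-2B)$ lies in the open right half-plane. Put $r_n=\gamma_n^{1/2}$ and $r_0=0$. On $V$-valued sequences,
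$$(\widehat Uy)_n=r_ny_{n-1},\qquad(\widehat Sy)_n=-r_{n+1}y_{n+1}.$$
By (9), the identities (1) hold with $\widehat U,\widehat S,Z,\mu$ in place of $U,S,X,\Omega$.

Set $a_0=1$ and, for $n\ge1$,
$$
a_n=\begin{cases}
r_na_{n-1}&\text{if }V=\mathbb C\varphi\otimes\mathbb C^2\text{ and }n\text{ is odd},\\
-r_n^{-1}a_{n-1}&\text{if }V=\mathbb C\varphi\otimes\mathbb C^2\text{ and }n\text{ is even},\\
-i\varepsilon\, n^{-1}r_na_{n-1}&\text{if }V=\mathbb Ch,\ h\in H_{\varepsilon q}.
\end{cases}
$$
These sequences are tame, because $n^{-1}r_n$ and $r_{n+1}^{-1}r_n$ are both $1+O(1/n)$.

Let $w_v$ be the sequence equal to $a_n\xi$ on $I_v$ and zero elsewhere, so that $T_+F(X)v=F(Z)w_v$. The recursions, together with $r_n^2=n(n+2q-1)$ in the last case, give
$$
\widehat Uw_\varphi=\widehat Sw_\varphi=w_{U\varphi},\qquad
\widehat Uw_h=-i\varepsilon(q+Z)w_h,\qquad
\widehat Sw_h=i\varepsilon(q-Z)w_h .
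$$
These are the relations (3).

For each generator $v$, the relations (1) and (3) express $Uv$ as $p(X)v'$, with $p$ a polynomial and $v'$ a generator. For example, $U(U\varphi)=US\varphi=-(X^2+X+\mu)\varphi$. The same relations hold in the model, so $\widehat Uw_v=p(Z)w_{v'}$.

By (2), $UF(X)=F(X+1)U$. Since $Z_{n-1}=Z_n+1$, we also have $\widehat UF(Z)=F(Z+1)\widehat U$. Therefore
$$T_+UF(X)v=F(Z+1)p(Z)w_{v'}=\widehat UF(Z)w_v=\widehat UT_+F(X)v.$$
The proof for $S$ is the same, with $F(z-1)$ in place of $F(z+1)$. ∎

Off the threshold, these are the formulas of [F, Theorem 6.1], up to a sign on the branch $+i\lambda$. Composing $T_\pm$ with the unitary $(-1)^A$ on that branch, which commutes with $Z$, gives Faure's signs exactly. The Casimir operator becomes $\frac14-X_{\mathcal B}^2$ on $\ell^2(\mathbb N)\otimes\mathcal B$, because $B^2=\frac14-\mu$ on every block.
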